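\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Dmod}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fgp}{{\hat\fg_+}}
\newcommand{\MM}{\mathbb M_{N,k}}
\newcommand{\MMR}{\mathbb M_{N,k,reg}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
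\newtheorem*{remarks}{Remarks}

\title[Endomorphisms without free fields]{Endomorphisms of irregular
vacuum modules\\ without free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorov used the Wakimoto realization to embed a ring of differential
operators in the endomorphism ring of a localized irregular vacuum
module over an affine Kac--Moody algebra at non-critical level. We
give a direct proof, based only on the PBW theorem and on classical
facts about invariant polynomials. The same computation shows that
there are no other endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}
Fix a complex simple Lie algebra $\fg=\fu_-\oplus\fh\oplus\fu$, its
affinization $\hat\fg$, and a non-critical level $k$. The ordinary
vacuum module then has only scalar endomorphisms. Fedorov~\cite{Fed}
found that this changes if one induces from
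$t^N(\fu_-\oplus\fu)\oplus t^{N+1}\fg[[t]]$ instead of $\fg[[t]]$ and
inverts the coroots in $t^N\fh$. His main theorem says that a ring of
differential operators embeds in the endomorphism ring of the
resulting module $\MMR$. For $N=1$ these operators give the Casimir
connection. He conjectured that the embedding is onto.

We prove this theorem for all $\fg$, all $N\ge1$ and all non-critical
$k$ by working inside $\MMR$. Surjectivity takes a few more lines.

\subsection{The method}
Give $x\otimes t^n$ the order $N-n$. Reordering a product changes
orders only by multiples of $N$, and no non-zero vector has negative
order. So in low orders there is no room for quantum corrections, and
the classical invariants of order at most $2N$ are already
endomorphisms. This is exactly the range we need.

To find the relations, we split off a Weyl algebra by the
Gram--Schmidt process. An element of its centralizer is determined by
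its purely Cartan PBW terms. The commutators can be read off from
these terms, and the shift $k\mapsto k+h^\vee$ comes from counting the
integers $n$ with $-m<n\le0$.

\subsection{Relation to results of Fedorov and Sun}
The proof in~\cite{Fed} starts from the Feigin--Frenkel free field
realization~\cite[Theorem~6.2.1]{Fr}. It extends the formulas to
non-simple roots, maps $\MMR$ to an irregular Wakimoto module, and
proves that this map is bijective by identifying its associated graded
with a map of jet schemes. Sun~\cite[Theorem~3.6]{Sun} recently
followed the same strategy for a localization of the module induced
from $t^{N+1}\fg[[t]]$. For that module, the equality of affine and
free field invariants in~\cite[Proposition~4.1]{Sun} is the
counterpart of Fedorov's conjecture.

Our contribution is the proof, which uses no vertex algebras, no free
field realization and no second module. From~\cite{Fed} we take the
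filtration by order and the description of endomorphisms as
invariants. Both are established below.

\subsection{Other sources}
The invariants in Lemma~\ref{LmInv} are those of Ra\"\i s and
Tauvel~\cite{RT}. The projection to the Cartan terms is modelled on
the Harish-Chandra homomorphism; see~\cite{Geo,Kam} for truncated
current algebras. Splitting off Weyl algebras is a standard device in
the theory of nilpotent Lie algebras~\cite[Ch.~4]{Dix}. For
$\fg=\mathfrak{sl}_2$, Futorny, Guo, Xue and Zhao~\cite[\S3]{FGXZ}
study singular vectors in related modules through their leading and
subleading PBW terms. Our Lemma~\ref{LmSymbol} and
Proposition~\ref{PrShift} are close in spirit to their analysis.

\section{Main results}
\subsection{Notation}
Let $\Delta\supset\Delta_+$ be the roots and the positive roots, and
put $\fb=\fh\oplus\fu$. Choose root vectors $e_\alpha$,
$\alpha\in\Delta$, such that $[e_\alpha,e_{-\alpha}]$ is the coroot
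$h_\alpha$, and choose a basis $h^1,\dots,h^r$ of $\fh$. Let
$\fh^{*,r}\subset\fh^*$ be the open set where no coroot vanishes. We
write $\Fun$ and $\Dmod$ for rings of regular functions and of
differential operators. The invariant form is
$(x,y)=\tr(\ad_x\ad_y)/2h^\vee$, where $h^\vee$ is the dual Coxeter
number. Thus
\begin{equation}\label{killing}
 \sum_{\alpha\in\Delta_+}\alpha(h)\alpha(h')=h^\vee(h,h'),
 \qquad h,h'\in\fh.
\end{equation}
Put $x_n=x\otimes t^n$, $e_{\alpha,n}=(e_\alpha)_n$ and
$h_{\alpha,n}=(h_\alpha)_n$. In the level $k$ enveloping algebra
$\U_k\hat\fg$ we have
\begin{equation}\label{bracket}
 [x_m,y_n]=[x,y]_{m+n}+mk(x,y)\delta_{m,-n}.
\end{equation}
This is the sign for which the critical level is $k_c=-h^\vee$. The
cocycle displayed in~\cite{Fed} has the opposite sign, which amounts
to negating all levels.

\subsection{The module and its endomorphisms}
Let $N\ge1$, and set
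\[
 \fgp=t^N(\fu_-\oplus\fu)\oplus t^{N+1}\fg[[t]],\qquad
 \MM=\U_k\hat\fg/\U_k\hat\fg\cdot\fgp.
\]
The class of $1$ is written $\vac$. Since $\fgp$ is an ideal in
$t\fg[[t]]$, the quotient $t\fg[[t]]/\fgp$ acts on $\MM$ by right
multiplication. The subspace $t^N\fh$ is central in this quotient. Let
$R=\Fun(\fh^{*,r})$ be $\Sym(t^N\fh)$ with all $h_{\alpha,N}$
inverted, and put
\[
 M=\MMR=\MM\otimes_{\Sym(t^N\fh)}R.
\]
The right action of $t\fg[[t]]$ extends to $M$ and commutes with that
of $R$. As in~\cite{Fed}, all endomorphisms are written on the right.

\begin{theorem}\label{ThMain}
If $k\ne k_c$, there is a natural injective ring homomorphism
\[
 \textstyle\Dmod\bigl(\prod_1^{N-1}\fb^*\times\fh^{*,r}\bigr)
 \otimes\Fun(\fh^*)\longrightarrow\End_{\hat\fg}(\MMR).
\]
Moreover, it is an isomorphism.
\end{theorem}

\begin{remarks}
1. The first assertion is~\cite[Theorem~1]{Fed}.

2. Our map extends the given action of $\Fun(\fh^{*,r})$. It is
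determined by the root vectors and a numbering of the positive roots,
while the map in~\cite{Fed} is determined by homogeneous coordinates
on $\exp\fu$. We do not claim that the two maps coincide for $N>1$.
\end{remarks}

\subsection{The Cartan projection}\label{CARTAN}
Arrange the generators in four blocks, from left to right:
\[
 e_{\alpha,n}\ (n\le0);\qquad e_{-\alpha,n}\ (n<N);\qquad
 h^i_n\ (n<N);\qquad e_{\alpha,n}\ (0<n<N).
\]
Here $\alpha\in\Delta_+$, and the arrangement inside each block is
arbitrary. The corresponding \emph{PBW monomials}, applied to $\vac$,
form a basis of the right $R$-module $M$. Let $\Pi$ be the $R$-span of
the monomials that use only the third block. Let $\epsilon:M\to\Pi$ be
the projection along the other monomials.

Evaluation at $\vac$ identifies $\End_{\hat\fg}(M)$ with
$E=M^{\fgp}$; see Proposition~\ref{PrEnd}. We shall deduce
Theorem~\ref{ThMain} from the following statement, which holds at
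every level.

\begin{theorem}\label{ThStructure}
{\rm(a)} There is a subalgebra
$W\cong\Dmod(\prod_1^{N-1}\fu^*)$ of $E$ whose centralizer $C$ contains
$R$ and satisfies $E=W\otimes C$.

{\rm(b)} For $h\in\fh$ and $-N\le n\le N$ there is a unique
$b_{h,n}\in C$ with $\epsilon(b_{h,n})=h_n\vac$.

{\rm(c)} These elements satisfy
$[b_{h,m},b_{h',n}]=m(k+h^\vee)(h,h')\delta_{m,-n}$.
\end{theorem}

\subsection{Case $N=1$}
Let $\V$ be a $\fg$-module, regarded as a $\fg[t^{-1}]$-module through
evaluation at $t=\infty$. For $N=1$ the PBW theorem identifies the
$\fg[t^{-1}]$-coinvariants of $\V\otimes M$ with $\V\otimes R$. Using
the invariant form, we view this as the space of $\V$-valued functions
on the regular part of $\fh$.

\begin{corollary}
Let $N=1$ and $k\ne k_c$. Then $b_{h,1}=h_1\vac$, $b_{h,0}=h_0\vac$, and
\[
 b_{h,-1}=h_{-1}\vac+\sum_{\alpha\in\Delta_+}
 \alpha(h)\,e_{\alpha,0}e_{-\alpha,0}\vac\,h_{\alpha,1}^{-1}.
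\]
On $\V\otimes R$ the element $b_{h,-1}/(k+h^\vee)$ acts as $\nabla_h$,
where
\[
 \nabla=d+\frac1{2(k+h^\vee)}\sum_{\alpha\in\Delta_+}
 \frac{d\alpha}\alpha\,\frac{(\alpha,\alpha)}2
 (e_\alpha e_{-\alpha}+e_{-\alpha}e_\alpha-h_\alpha).
\]
\end{corollary}

These are the generators found in~\cite{Fed}, up to an additive
constant in $b_{h,0}$. The connection $\nabla$ is the Casimir
connection~\cite{FMTV,MTL}, twisted by the terms $h_\alpha$ as
in~\cite[Theorem~2]{Fed}.

\section{Proofs of main results}
\subsection{Filtration and symbols}
Give $x_n$ the \emph{order} $N-n$, and add orders in products. Let
$F_d\subset M$ be the $R$-span of the PBW monomials of order at most
$d$. Then $F_0=\vac R$, and $F_d=0$ for $d<0$. The order of a vector
$v\ne0$ is the least $d$ with $v\in F_d$. The \emph{symbol} $\bar v$ of
$v\in F_d$ is its class in $F_d/F_{d-1}$.

The two terms on the right of~\eqref{bracket} have order smaller than
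that of $x_my_n$ by $N$ and by $2N$. Hence any product of order $d$
sends $\vac$ into $F_d$, and the symbol does not depend on the
arrangement of the factors. So
\[
 \gr M=R[\,\bar e_{\alpha,n},\bar h^i_n\mid
 \alpha\in\Delta,\ 1\le i\le r,\ n<N\,],
\]
and $x_n$ acts on $\gr M$ as multiplication by $\bar x_n$. Here
$\bar h_N=h_N\in R$, and $\bar x_n=0$ for $x_n\in\fgp$. The projection
$\epsilon$ induces the ring homomorphism $\bar\epsilon:\gr M\to\gr\Pi$
that kills the \emph{root variables} $\bar e_{\alpha,n}$.

For $m\ge1$ and $v\in M$ put $[x_m,v]=x_mv-vx_m$. This equals $x_mv$
if $x_m\in\fgp$. The operator $[x_m,\cdot\,]$ is $R$-linear and acts on
monomials by the Leibniz rule. It therefore maps $F_d$ to $F_{d-m}$,
and it induces on $\gr M$ the $R$-linear derivation
\[
 D(x_m):\ \bar y_n\longmapsto\overline{[x,y]}_{m+n}.
\]

We also grade $M$ by $\Z\Delta\times\Z/N\Z$. The \emph{degree} of a
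monomial consists of its \emph{weight}, which is the sum of the roots
of its factors, and its order modulo $N$. The ring $R$ has degree zero.
The relations~\eqref{bracket} are homogeneous, so the left and right
actions respect this grading, and so does $\epsilon$. The PBW basis
shows that
\begin{equation}\label{gap}
 \text{if $v\in F_{d-1}$ has degree $(\mu,\,d\bmod N)$, then
 $v\in F_{d-N}$.}
\end{equation}

\begin{proposition}\label{PrEnd}
Evaluation at $\vac$ is a bijection $\End_{\hat\fg}(M)\to E$.
\end{proposition}
\begin{proof}
Left multiplication by $s=h_{\alpha,N}$ is the sum of two commuting
operators. One is right multiplication by $s$, which is invertible on
$M$ and on $E$. The other is $[s,\cdot\,]$, which lowers order by $N$,
and which preserves $E$ because $[s,\fgp]\subset\fgp$. By the geometric
series, the sum is invertible on $M$ and on $E$. So $R$ acts on both on
the left.

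For $v\in E$, the rule $u\vac\phi\mapsto u(\phi v)$, where
$u\in\U_k\hat\fg$ and $\phi\in R$, defines an endomorphism taking $\vac$
to $v$. It is the only one, since endomorphisms commute with the left
action of $R$ and $\vac\phi=\phi\vac$.
\end{proof}

Thus $E$ is a graded ring and $M$ is a right $E$-module. We regard
$\phi\in R$ and $x_n$, $n\ge1$, as elements of $E$. In particular
$F_{N-1}\subset E$. The proof above gives $[\phi,F_d]\subset F_{d-N}$,
so the product is compatible with the filtration and with
multiplication of symbols. The Leibniz rule then gives
\begin{equation}\label{estimate}
 [F_j,\,F_d\cap E]\subset F_{d+j-N}\qquad(j<N).
\end{equation}
In particular, $R$ commutes with $F_{N-1}$, and $\ad_y$ is locally
nilpotent on $E$ for every $y\in F_{N-1}$.

\subsection{Classical invariants and their lifts}
We use one classical fact. There are invariant polynomials
$\chi_1,\dots,\chi_r$ on $\fg$ whose restrictions to $\fh$ have Jacobian
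determinant equal to a non-zero multiple of
$\prod_{\alpha\in\Delta_+}\alpha$; see~\cite[\S23.1]{Hu1}
and~\cite[\S\S3.5, 3.13]{Hu2}.

\begin{lemma}\label{LmInv}
There is an $R$-subalgebra $I\subset\gr M$, graded by order and of
weight zero, which is killed by all $D(x_m)$, $m\ge1$, and over which
$\gr M$ is the polynomial ring in the root variables. In particular,
$\bar\epsilon:I\to\gr\Pi$ is an isomorphism.
\end{lemma}
\begin{proof}
Define $X(t)\in\fg\otimes(\gr M)[[t]]$ by
$(x,X(t))=\sum_{j\ge0}\bar x_{N-j}t^j$ for $x\in\fg$. Then
$D(y_m)X(t)=t^m[X(t),y]$. Hence $D(y_m)$ kills the coefficient
$\chi_{i,j}$ of $t^j$ in $\chi_i(X(t))$. This coefficient has order $j$
and weight zero. Since $X(0)\in\fh\otimes R$, Taylor's formula gives,
for $j\ge1$,
\[
 \chi_{i,j}=\sum_lJ_{il}\,\bar h^l_{N-j}+
 (\text{a polynomial over $R$ in variables of order less than $j$}),
\]
where $J$ is the Jacobian matrix of the $\chi_i|_\fh$ at $X(0)$. Its
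determinant is a non-zero multiple of $\prod_{\alpha\in\Delta_+}
h_{\alpha,N}$, which is a unit of $R$. So the $\chi_{i,j}$, $j\ge1$, can
replace the $\bar h^l_n$ as free generators of $\gr M$. Take $I$ to be
the $R$-algebra they generate.
\end{proof}

\begin{lemma}\label{LmLift}
Let $p\in I$ be homogeneous of order $d\le2N$. Let $\hat p\in M$ be
obtained by replacing each monomial of $p$ by the corresponding PBW
monomial. Then $\hat p\in E$.
\end{lemma}
\begin{proof}
Let $x_m\in\fgp$, where $x$ is a root vector or lies in $\fh$. The
vector $x_m\hat p\in F_{d-m}$ has symbol $D(x_m)p=0$. By~\eqref{gap} it
lies in $F_{d-m-N}\subset F_{N-m}$. If $m>N$, this space is zero. If
$m=N$, then $x$ is a root vector, so $x_m\hat p$ has non-zero weight,
whereas $F_0$ has weight zero. In both cases $x_m\hat p=0$.
\end{proof}

\subsection{Splitting off a Weyl algebra}
\begin{lemma}\label{LmWeyl}
Let $P,Q$ be elements of a $\C$-algebra $B$ such that $[P,Q]=1$ and
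$\ad_P$, $\ad_Q$ are locally nilpotent. For $v\in B$, the element
\[
 \tau(v)=\sum_{a,b\ge0}\frac{(-1)^a}{a!\,b!}\,
 Q^a(\ad_P^a\ad_Q^bv)P^b
\]
commutes with $P$ and $Q$. Every $v\in B$ is uniquely a finite sum
$\sum Q^ac_{ab}P^b$ in which the $c_{ab}$ commute with $P$ and $Q$.
\end{lemma}
\begin{proof}
The derivations $\ad_P$ and $\ad_Q$ commute, and the sums
$\ad_P\tau(v)$ and $\ad_Q\tau(v)$ telescope to zero. By the binomial
theorem, $c_{ab}=(-1)^b\tau(\ad_P^a\ad_Q^bv)/a!\,b!$ gives an
expansion. For uniqueness, take a non-zero coefficient $c_{ab}$ with
$a+b$ maximal. Then $\ad_P^a\ad_Q^b$ sends the whole sum to
$(-1)^ba!\,b!\,c_{ab}\ne0$.
\end{proof}

For $\alpha\in\Delta$ and $0<n<N$, let $T_{\alpha,n}$ be the $R$-span of
the PBW monomials of weight $\alpha$ and order $N-n$ other than
$e_{\alpha,n}$. All their factors have the form $x_m$ with $n<m<N$.

\begin{proof}[Proof of Theorem~\ref{ThStructure}{\rm(a)}]
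We construct elements $y_{\alpha,n}\in e_{\alpha,n}+T_{\alpha,n}$ such
that the pairs
\[
 P_{\alpha,n}=y_{\alpha,n},\qquad
 Q_{\alpha,n}=y_{-\alpha,N-n}\,h_{\alpha,N}^{-1}
 \qquad(\alpha\in\Delta_+,\ 0<n<N)
\]
satisfy the canonical commutation relations. By~\eqref{estimate},
applied to each factor, $T_{\alpha,n}$ commutes with $F_n$. So for any
choice of the $y$'s we have
$[y_{\alpha,n},y_{-\alpha,N-n}]=[e_{\alpha,n},e_{-\alpha,N-n}]
=h_{\alpha,N}$, that is, $[P_{\alpha,n},Q_{\alpha,n}]=1$. It remains to
make different pairs commute.

Start with $y_{\alpha,n}=e_{\alpha,n}$ and go through the pairs
lexicographically. On reaching a pair $(P,Q)$, replace each
$y=y_{\beta,m}$ of a later pair by $\tau(y)$. The new element commutes
with $P$ and $Q$, and it still commutes with the earlier pairs.

We must check that $\tau(y)-y\in T_{\beta,m}$. A term
$Q^a(\ad_P^a\ad_Q^by)P^b$ with $a+b>0$ has the degree of $e_{\beta,m}$,
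and it lies in $F_{N-m}$ by~\eqref{estimate}. Hence it lies in
$e_{\beta,m}R+T_{\beta,m}$. Every monomial of its symbol is divisible
by a monomial of $\bar P$ or of $\bar Q$. The latter monomials are
non-constant and differ from $\bar e_{\beta,m}$ in degree. So
$e_{\beta,m}$ does not occur, as required.

Let $W$ be generated by the final pairs. Its centralizer $C$ is graded
and contains $R$. Applying Lemma~\ref{LmWeyl} to one pair after
another, we obtain, in multi-index notation,
\begin{equation}\label{split}
 E=\bigoplus_{\mathbf a,\mathbf b}Q^{\mathbf a}\,C\,P^{\mathbf b}
 =W\otimes C.
\end{equation}
Here $W$ is the Weyl algebra on $(N-1)\dim\fu$ pairs. We identify
$P_{\alpha,n}$ with the coordinate $e_\alpha$ on the $n$-th copy of
$\fu^*$, and $-Q_{\alpha,n}$ with the corresponding partial derivative.
\end{proof}

\subsection{The centralizer}
\begin{lemma}\label{LmSymbol}
If $c\in C\cap F_d$, then $\bar c\in I$. Consequently $C$ has weight
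zero, and $\epsilon$ is injective on $C$ and preserves the order of its
elements.
\end{lemma}
\begin{proof}
Write $\bar c$ as a polynomial over $I$ in the root variables. Suppose
it is not constant, and let $\bar e_{-\alpha,N-n}$, $\alpha\in\Delta$, be
a variable of largest order $n$ that occurs. The derivation $D(x_m)$ is
$I$-linear and lowers order by $m$. Therefore
\[
 D(x_m)\bar c=0\quad(m>n),\qquad
 D(e_{\alpha,n})\bar c=h_{\alpha,N}\,
 \frac{\partial\bar c}{\partial\bar e_{-\alpha,N-n}}\ne0,
\]
where the partial derivative is taken over $I$. If $n\ge N$, this
contradicts $\fgp c=0$.

If $n<N$, the first equation says that $[x_m,c]\in F_{d-m-1}$ for all
$m>n$. Taking $m=N$ gives $[R,c]\subset F_{d-N-1}$, and then
$[T_{\alpha,n},c]\subset F_{d-n-1}$ by the Leibniz rule. So
$[y_{\alpha,n},c]\in F_{d-n}$ has the non-zero symbol
$D(e_{\alpha,n})\bar c$. If $\alpha\in\Delta_+$, this contradicts
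$[P_{\alpha,n},c]=0$. If $\alpha$ is negative, then $y_{\alpha,n}=Qs$
with $Q=Q_{-\alpha,N-n}$ and $s\in R$. Thus
$[y_{\alpha,n},c]=Q[s,c]\in F_{d-n-1}$, again a contradiction.

The consequences follow from Lemma~\ref{LmInv}, since $C$ is graded.
\end{proof}

Put
\[
 L=\fu[t^{-1}]\cdot M,\qquad K=M\cdot t\fu[[t]].
\]
Since $\fu[t^{-1}]$ and $t\fu[[t]]$ are subalgebras, $L$ is the $R$-span
of the PBW monomials with non-empty first block, and $K$ is the
$R$-span of those with non-empty last block. A monomial of weight zero
with both blocks empty lies in $\Pi$. Hence
\begin{equation}\label{hc}
 \epsilon(L+K)=0,\qquad
 v-\epsilon(v)\in L+K\quad\text{for $v$ of weight zero}.
\end{equation}

\begin{lemma}\label{LmK}
We have $KC\subset K$. Every $v\in E$ of weight zero can be written as
$c+v'$ with $c\in C$ and $Mv'\subset K$. In particular
$\epsilon(c)=\epsilon(v)$.
\end{lemma}
\begin{proof}
Each monomial of $P_{\alpha,n}$ has positive weight and empty first
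block, so its last block is non-empty. Thus $MP_{\alpha,n}\subset K$.
In~\eqref{split}, the summands with $\mathbf b=0$ and $\mathbf a\ne0$
have weights that are non-empty sums of negative roots. So an element
of $E$ of weight zero lies in $C+\sum EP_{\alpha,n}$, which proves the
second claim. Likewise, $e_{\beta,m}\in\sum EP_{\alpha,n}$ for
$\beta\in\Delta_+$ and $m>0$. Hence $K=\sum MP_{\alpha,n}$, and $C$
preserves this space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThStructure}{\rm(b)}]
Take $p\in I$ with $\bar\epsilon(p)=\bar h_n$. Its order is
$N-n\le2N$, so $\hat p\in E$ by Lemma~\ref{LmLift}. Clearly
$\epsilon(\hat p)=h_n\vac$. Lemma~\ref{LmK} now gives $b_{h,n}$, and
Lemma~\ref{LmSymbol} gives uniqueness.
\end{proof}

By Lemma~\ref{LmSymbol}, $b_{h,n}$ is linear in $h$ and has the same
degree and order as $h_n\vac$. Also $b_{h,N}=h_N$.

\subsection{The shift of the level}
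Fix $m\ge1$. For $\lambda\in\fh^*$, let $\partial_\lambda$ be the
$R$-linear derivation of $\gr M$ that sends $\bar h^i_{-m}$ to
$\lambda(h^i)$ and kills the other variables $\bar x_n$.

\begin{proposition}\label{PrShift}
Let $c\in C\cap F_d$ and $h\in\fh$. Then $\epsilon([h_m,c])$ lies in
$F_{d-m-N}$ and has symbol
$m(k+h^\vee)\,\partial_{(h,\cdot)}\bar\epsilon(\bar c)$.
\end{proposition}
\begin{proof}
Sorting the PBW monomials of $c$, write
\[
 c=\epsilon(c)+\sum_{\alpha\in\Delta_+,\ n\le0}e_{\alpha,n}w_{\alpha,n}
 +\kappa,\qquad w_{\alpha,n}\in F_{d-N+n},\quad\kappa\in K\cap F_d.
\]
The operator $[h_m,\cdot\,]$ preserves $K$, so $\kappa$ contributes
nothing. By~\eqref{bracket}, $\epsilon(c)$ contributes an element of
$F_{d-m-N}$ with symbol $mk\,\partial_{(h,\cdot)}\bar\epsilon(\bar c)$.
For the remaining terms we have
\[
 [h_m,e_{\alpha,n}w_{\alpha,n}]\equiv
 \alpha(h)\,e_{\alpha,n+m}w_{\alpha,n}\pmod L.
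\]
If $n\le-m$, this lies in $L$. If $-m<n\le0$, it is congruent modulo $K$
to $\alpha(h)[e_{\alpha,n+m},w_{\alpha,n}]$. The latter lies in
$F_{d-m-N}$ and has symbol $\alpha(h)D\bar w_{\alpha,n}$, where
$D=D(e_{\alpha,n+m})$.

Let $\partial$ be the partial derivative with respect to
$\bar e_{\alpha,n}$, taken in the original variables $\bar x_l$ over $R$.
Evaluating on these variables, we find $[D,\partial]=\partial_\alpha$.
As $D\bar c=0$ by Lemma~\ref{LmSymbol}, it follows that
$D\partial\bar c=\partial_\alpha\bar c$. Furthermore,
$\partial\bar c-\bar w_{\alpha,n}$ lies in the ideal generated by the
$\bar e_{\beta,l}$ with $\beta\in\Delta_+$. This ideal is preserved by
$D$ and killed by $\bar\epsilon$. Therefore
\[
 \bar\epsilon(D\bar w_{\alpha,n})=\partial_\alpha\bar\epsilon(\bar c).
\]
This does not depend on $n$, and $n$ takes $m$ values. So these terms
contribute
$m\sum_{\alpha\in\Delta_+}\alpha(h)\partial_\alpha\bar\epsilon(\bar c)$,
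which equals $mh^\vee\partial_{(h,\cdot)}\bar\epsilon(\bar c)$
by~\eqref{killing}.
\end{proof}

\subsection{End of proof of Theorem~\ref{ThStructure}}
Since $\epsilon$ is injective on $C$, it suffices to check (c) after
applying $\epsilon$. By skew-symmetry there are two cases.

Suppose that $m,n\le0$. The space $L+K$ is stable under the right
action of $C$ and the left action of $h_m$. Using~\eqref{hc} twice, we
get
\[
 b_{h,m}b_{h',n}\equiv h_mb_{h',n}\equiv h_mh'_n\vac\pmod{L+K}.
\]
Since $h_m$ and $h'_n$ commute, $\epsilon([b_{h,m},b_{h',n}])=0$.

Suppose that $m>0$. Lemma~\ref{LmK}, applied to $h_m\in E$, gives
$h_m=b_{h,m}+v'$ with $[v',C]\subset K$. Hence
\[
 \epsilon([b_{h,m},b_{h',n}])=\epsilon([h_m,b_{h',n}]).
\]
By Proposition~\ref{PrShift} with $d=N-n$, this equals
$m(k+h^\vee)(h,h')\delta_{m,-n}$ modulo $F_{-m-n-1}$. By~\eqref{gap} the
error lies in $F_{-m-n-N}$, which is zero because $m>0$ and $n\ge-N$.
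\qed

\subsection{Proof of Theorem~\ref{ThMain}}
Since $\fb^*=\fu^*\times\fh^*$ and $E=W\otimes C$, it is enough to
construct an isomorphism
\[
 \textstyle\Phi:\Dmod\bigl(\prod_1^{N-1}\fh^*\times\fh^{*,r}\bigr)
 \otimes\Fun(\fh^*)\longrightarrow C.
\]
Number the factors of $\prod_1^{N-1}\fh^*\times\fh^{*,r}$ from $1$ to
$N$, and give the remaining copy of $\fh^*$ the number $0$. Send the
linear function $h$ on the $n$-th factor to $b_{h,n}$. For $n\ge1$,
send the constant vector field $(h,\cdot)$ on the $n$-th factor to
\[
 -\frac{b_{h,-n}}{n(k+h^\vee)}.
\]
The defining relations hold by Theorem~\ref{ThStructure}(c), and the
$h_{\alpha,N}$ are invertible in $C$. So this defines a ring
homomorphism $\Phi$.

\emph{Injectivity.} As a right $R$-module, the source has a basis which
$\Phi$ sends to non-zero multiples of the ordered monomials in the
$b_{h^i,n}$, $-N\le n<N$. The map $\bar\epsilon$ takes the symbols of
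these monomials to distinct monomials in the variables $\bar h^i_n$.
Hence they are linearly independent over $R$.

\emph{Surjectivity.} Let $c\in C$ have order $d$. For $m>N$ we have
$[h_m,c]=0$. Since $k+h^\vee\ne0$, Proposition~\ref{PrShift} shows that
$\bar\epsilon(\bar c)$ involves only the $\bar h^i_n$ with $n\ge-N$. So
there is $c'\in F_d$ in the image of $\Phi$ with
$\epsilon(c-c')\in F_{d-1}$. Then $c-c'\in F_{d-1}$ by
Lemma~\ref{LmSymbol}, and we conclude by induction on $d$. \qed

\begin{remark}
It follows that the embedding constructed in~\cite{Fed} is onto as
well. The symbols of the $P_{\alpha,n}$, the $Q_{\alpha,n}$ and the
$b_{h^i,n}$ with $n<N$ are algebraically independent over $R$. So
$E\cap F_d$ is $R$-free on the ordered monomials of order at most $d$
in these elements. By~\cite[Theorem~3]{Fed} and its proof, Fedorov's
image meets $F_d$ in a direct $R$-summand of $F_d$, free on the
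monomials in generators of the same orders. The ranks agree, so this
summand is $E\cap F_d$. This remark is the only place where we rely on
a result of~\cite{Fed}.
\end{remark}

\subsection{Proof of the corollary}
Let $N=1$. The only PBW monomials of weight zero and order at most $2$
outside $\Pi$ are the $e_{\alpha,0}e_{-\alpha,0}\vac$,
$\alpha\in\Delta_+$, and they have order $2$. This gives $b_{h,1}$ and
$b_{h,0}$, and it shows that
\[
 b_{h,-1}=h_{-1}\vac+\sum_{\alpha\in\Delta_+}
 e_{\alpha,0}e_{-\alpha,0}\vac\,\phi_\alpha,\qquad\phi_\alpha\in R.
\]
The symbol is killed by $D(e_{\alpha,1})$, so
$h_{\alpha,1}\phi_\alpha=\alpha(h)$.

As a function on $\fh$, the element $h_{\alpha,1}$ is
$2\alpha/(\alpha,\alpha)$. Theorem~\ref{ThStructure}(c) gives
$\phi\,b_{h,-1}=b_{h,-1}\phi+(k+h^\vee)\partial_h\phi$ for $\phi\in R$,
where $\partial_h$ is the derivative along $h$. In the coinvariants we
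have $v\otimes h_{-1}\vac=0$ and
$v\otimes e_{\alpha,0}e_{-\alpha,0}\vac=e_{-\alpha}e_\alpha v\otimes\vac$.
Hence $b_{h,-1}$ acts on $\V\otimes R$ as
\[
 (k+h^\vee)\,\partial_h+\sum_{\alpha\in\Delta_+}
 \frac{\alpha(h)}\alpha\,\frac{(\alpha,\alpha)}2\,e_{-\alpha}e_\alpha.
\]
It remains to note that
$2e_{-\alpha}e_\alpha=e_\alpha e_{-\alpha}+e_{-\alpha}e_\alpha-h_\alpha$.
\qed

\begin{thebibliography}{FMTV}

\bibitem[Dix]{Dix} J.~Dixmier, \emph{Enveloping algebras}, Grad. Stud.
Math. 11, Amer. Math. Soc., 1996.

\bibitem[Fed]{Fed} R.~M.~Fedorov, \emph{Irregular Wakimoto modules and
the Casimir connection}, Selecta Math. (N.S.) \textbf{16} (2010),
241--266; arXiv:0812.4472.

\bibitem[FMTV]{FMTV} G.~Felder, Y.~Markov, V.~Tarasov, A.~Varchenko,
\emph{Differential equations compatible with KZ equations}, Math.
Phys. Anal. Geom. \textbf{3} (2000), 139--177.

\bibitem[Fr]{Fr} E.~Frenkel, \emph{Langlands correspondence for loop
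groups}, Cambridge University Press, 2007.

\bibitem[FGXZ]{FGXZ} V.~Futorny, X.~Guo, Y.~Xue, K.~Zhao, \emph{Smooth
representations of affine Kac--Moody algebras}, Adv. Math.
\textbf{481} (2025), 110559; arXiv:2404.03855.

\bibitem[Geo]{Geo} F.~Geoffriau, \emph{Homomorphisme de Harish-Chandra
pour les alg\`ebres de Takiff g\'en\'eralis\'ees}, J. Algebra
\textbf{171} (1995), 444--456.

\bibitem[Hu1]{Hu1} J.~E.~Humphreys, \emph{Introduction to Lie algebras
and representation theory}, Springer, 1972.

\bibitem[Hu2]{Hu2} J.~E.~Humphreys, \emph{Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem[Kam]{Kam} M.~Kamgarpour, \emph{Compatibility of the
Feigin--Frenkel isomorphism and the Harish-Chandra isomorphism for jet
algebras}, arXiv:1308.2995.

\bibitem[MTL]{MTL} J.~J.~Millson, V.~Toledano Laredo, \emph{Casimir
operators and monodromy representations of generalised braid groups},
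Transform. Groups \textbf{10} (2005), 217--254.

\bibitem[RT]{RT} M.~Ra\"\i s, P.~Tauvel, \emph{Indice et polyn\^omes
invariants pour certaines alg\`ebres de Lie}, J. Reine Angew. Math.
\textbf{425} (1992), 123--140.

\bibitem[Sun]{Sun} J.~Sun, \emph{Irregular modules, quantum
isomonodromy, and the irregular KZ--BPZ correspondence},
arXiv:2612.06809.

\end{thebibliography}

\end{document}
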